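\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\inv}{{\rm inv}}
\newcommand{\val}{{\rm val}}

\title{Hecke structure constants and the big Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich, Leeb and Millson showed that the tensor product multiplicities of a Langlands dual group are the top coefficients of the structure constants of the spherical Hecke algebra, and that a nonzero multiplicity forces a nonzero structure constant. We give a short elementary proof. It uses neither the geometric Satake isomorphism nor any formula for the Satake transform in higher rank. Instead, one average over ${\rm SL}_2$ shows that, after antisymmetrization, every Bruhat cell but the big one is negligible. We also deduce Hall's converse for ${\rm GL}_n$ by counting points in a single affine space.
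\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a split connected reductive group $G$ over $\FF_p$, and a Borel subgroup $B = TU$ with $T$ a split maximal torus. Write $W$ for the Weyl group, $w_0$ for its longest element, and $\rho$ and $\rho^\vee$ for the half-sums of the positive roots and coroots. For a power $q$ of $p$, put $\cO = \FF_q[[t]]$, $F = \FF_q((t))$ and $K = G(\cO)$. For $\nu \in X_*(T)$, put $t_\nu = \nu(t)$.

\medskip

A dominant coweight $\mu$ determines an irreducible representation $V_\mu$ of the complex dual group $\hat G$. It also determines the characteristic function $f_\mu$ of $K t_\mu K$. The $f_\mu$ are a basis of the spherical Hecke algebra ${\mathcal H}_q$, which we take with real coefficients and with ${\rm vol}(K)=1$. Given dominant coweights $\mu_\bullet = (\mu_1, \dots, \mu_r)$ with sum $|\mu_\bullet|$, write
$$
V_{\mu_1} \otimes \cdots \otimes V_{\mu_r} = \bigoplus_\lambda V_\lambda \otimes V^\lambda_{\mu_\bullet},
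\qquad
f_{\mu_1} * \cdots * f_{\mu_r} = \sum_\lambda c^\lambda_{\mu_\bullet}(q) f_\lambda .
$$
Each $c^\lambda_{\mu_\bullet}(q)$ is a polynomial in $q$ (Lemma \ref{polynomial}). As in \cite{H1}, we compare two conditions:

\medskip

${\bf Rep}(\mu_\bullet,\lambda)$: \ $V^\lambda_{\mu_\bullet} \neq 0$.

${\bf Hecke}(\mu_\bullet,\lambda)$: \ $c^\lambda_{\mu_\bullet}(q) \neq 0$.

\medskip

Our aim is to give simple proofs of the two theorems treated in \cite{H1}.

\begin{theorem}[Kapovich--Leeb--Millson] \label{Rep_to_Hecke}
For all dominant $\mu_1, \dots, \mu_r$ and $\lambda$,
$$
c^\lambda_{\mu_\bullet}(q) = \dim(V^\lambda_{\mu_\bullet}) \, q^{\langle \rho, |\mu_\bullet| - \lambda \rangle} + (\mbox{terms of smaller degree in $q$}).
$$
Moreover, ${\bf Rep}(\mu_\bullet,\lambda)$ implies ${\bf Hecke}(\mu_\bullet,\lambda)$ for every $q$.
\end{theorem}

\begin{theorem}[P. Hall] \label{Hecke_to_Rep}
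For $G = {\rm GL}_n$ and any $q$, ${\bf Hecke}(\mu_\bullet,\lambda)$ implies ${\bf Rep}(\mu_\bullet,\lambda)$.
\end{theorem}

Let $R = \RR[X_*(T)]$ be the group algebra, with basis $x^\nu$. Let $\chi_\mu \in R$ be the character of $V_\mu$, and let $S : {\mathcal H}_q \to R$ be the Satake transform (section 2). The substance of Theorem \ref{Rep_to_Hecke} lies in the following known limit.

\begin{prop} \label{limit}
For $\mu$ dominant, $q^{-\langle \rho, \mu \rangle} S(f_\mu) \to \chi_\mu$ as $q \to \infty$.
\end{prop}

Earlier proofs of Theorem \ref{Rep_to_Hecke} pass through much finer results. The one in \cite{KLM} rests on Lusztig's description of $S^{-1}(\chi_\mu)$ by Kazhdan--Lusztig polynomials. The one in \cite{H1} uses the geometric Satake isomorphism and the Weil conjectures. Path and gallery models are developed in \cite{KM} and \cite{Sch}. The shortest route known to us is to set $q^{-1}=0$ in Macdonald's formula for $S(f_\mu)$ \cite{Mac1}. The work is then in proving that formula, which is usually done with intertwining operators \cite{Ca}, \cite{HKP}, or with the Bernstein presentation of the Iwahori--Hecke algebra \cite{NR} (see \cite{Luo} for a recent form of this method). One can also split $S(f_\mu)$ along the Bruhat cells of $K$ and compute the pieces recursively by Demazure--Lusztig operators \cite{BKP}, \cite{BGR}; limits of this kind appear in \cite{Ion}. This last approach is the closest to ours.

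\medskip

We use the same splitting, but compute only the piece belonging to the big cell, which is a monomial. Each other piece, once antisymmetrized, has norm at most $1/(q+1)$ times the norm of the whole sum. As the sum is $W$-invariant, this one inequality determines both its order of growth and its limit. No recursion has to be solved, and no degree bound such as semi-smallness is needed in advance. The inputs are the standard double coset decompositions and Weyl's character formula. The Iwahori--Matsumoto relations are used only to pass from large $q$ to all $q$.

\medskip

Theorem \ref{Hecke_to_Rep} follows from Theorem \ref{Rep_to_Hecke} and a lower bound.

\begin{prop} \label{lower_bound}
If $G = {\rm GL}_n$ and the polynomial $c^\lambda_{\mu_\bullet}$ is nonzero, then
$$
\liminf_{q \to \infty} \, q^{-\langle \rho, |\mu_\bullet| - \lambda \rangle} c^\lambda_{\mu_\bullet}(q) \geq 1.
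$$
\end{prop}

The classical proof of Theorem \ref{Hecke_to_Rep} needs the Littlewood--Richardson rule (\cite{Mac2}, Chapter II), and those in \cite{H1}, \cite{H2} need the equidimensionality of convolution fibers. Ours is a pared-down version of the latter proofs. It uses only echelon forms and the fact that a nonzero polynomial has few zeros.

\bigskip

\noindent {\em Acknowledgments}. Several ingredients are borrowed. Section 2 is standard, and the independence of $q$ proved there is as in \cite{H1}, section 4. The average in section 3 is the rank one spherical function of \cite{Mac1}. The cancellation of shifted root strings under antisymmetrization is familiar from proofs of character formulas such as the one in \cite{Lit}. In section 6, the refinement into minuscule steps follows \cite{H1}, section 8, and the filtration by powers of $t$ is Green's (see \cite{Mac2}). The cells attached to dominant minuscule paths occur in \cite{NP}, \cite{H2} and \cite{FKK}. What we have not seen elsewhere is the estimate of section 4.

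\section{Review of affine Grassmannians and Hecke algebras}

Let $I \subset K$ be the preimage of $B(\FF_q)$, and put $K_w = IwI$ for $w \in W$. We use the Cartan, Iwasawa and Bruhat decompositions (see \cite{Ti}, section 3)
$$
G(F) = \coprod_{\mu \ {\rm dominant}} K t_\mu K = \coprod_{\nu \in X_*(T)} U(F) t_\nu K, \qquad K = \coprod_{w \in W} K_w .
$$
Here $\#(K_w/I) = q^{\ell(w)}$, and $K_s K_w = K_{sw}$ if $s$ is a simple reflection with $sw > w$.

For us the affine Grassmannian is just the set $\cQ = G(F)/K$, with its finite $K$-orbits $\cQ_\mu = K t_\mu K/K$. Write $\inv(gK, g'K) = \mu$ if $g^{-1}g' \in K t_\mu K$. By the definition of convolution, for any $y \in \cQ_\lambda$,
\begin{equation} \label{count}
c^\lambda_{\mu_\bullet}(q) = \# \{ (y_0, \dots, y_r) \mid y_0 = K, \ y_r = y, \ \inv(y_{i-1}, y_i) = \mu_i \}.
\end{equation}

\subsection{The big cell}

Put $v_q = {\rm vol}(K_{w_0}) = q^{\ell(w_0)}/\sum_w q^{\ell(w)}$, so that $v_q \to 1$ as $q \to \infty$. For $\mu$ dominant, put $y_\mu = t_{w_0\mu}K \in \cQ_\mu$ and $\cQ^\circ_\mu = U(\cO) t_\mu K/K$.

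\begin{lemma} \label{big_cell}
We have $K_{w_0} y_\mu = \cQ^\circ_\mu$ and $\#\cQ_\mu^\circ \geq v_q \, \#\cQ_\mu$. Also $q^{-\langle 2\rho, \mu \rangle} \#\cQ_\mu \to 1$ as $q \to \infty$.
\end{lemma}

\begin{proof}
Since $Uw_0B \cong U \times B$ is open in $G$ and $\cO$ is local, $K_{w_0} = U(\cO) w_0 B(\cO)$. The group $B(\cO)$ fixes $y_\mu$, because $w_0\mu$ is antidominant. This gives the first assertion. The second follows, as $k y_\mu$ is uniformly distributed in $\cQ_\mu$ for $k \in K$. For the third, note that $\#\cQ_\mu^\circ = [U(\cO) : t_\mu U(\cO) t_\mu^{-1}] = q^{\langle 2\rho, \mu \rangle}$.
\end{proof}

\subsection{The Satake transform}

Define $e : \cQ \to R$, which we also view as a function on $G(F)$, and $S : {\mathcal H}_q \to R$ by
$$
e(u t_\nu K) = q^{-\langle \rho, \nu \rangle} x^\nu \quad (u \in U(F)), \qquad S(f) = \sum_{y \in \cQ} f(y) e(y).
$$

\begin{lemma} \label{Satake}
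The map $S$ is a ring homomorphism. For each $\mu$, the set $e(\cQ_\mu)$ lies in a finite-dimensional subspace of $R$ independent of $q$.
\end{lemma}

\begin{proof}
We have $e(by) = e(b)e(y)$ for $b \in B(F)$. Writing $g \in G(F)$ as $bk$ with $k \in K$, we get $\sum_y f(g^{-1}y) e(y) = e(g) S(f)$ for $f \in {\mathcal H}_q$. Multiply by $f'(g)$ and sum over $gK \in \cQ$ to obtain $S(f' * f) = S(f')S(f)$.

Choose a closed embedding $G \subset {\rm GL}_N$ over $\FF_p$ with $U$ upper unitriangular and $T$ diagonal. The diagonal characters $\eta_1, \dots, \eta_N$ span $X^*(T)$. If $u t_\nu \in K t_\mu K$, then all entries of $(ut_\nu)^{\pm 1}$ have valuation at least $-\max_j |\langle \eta_j, \mu \rangle|$. The diagonal entries give $|\langle \eta_i, \nu \rangle| \leq \max_j |\langle \eta_j, \mu \rangle|$ for all $i$, which leaves finitely many $\nu$.
\end{proof}

\subsection{Dependence on $q$}

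\begin{lemma} \label{polynomial}
The numbers $c^\lambda_{\mu_\bullet}(q)$ are the values of a polynomial in $\ZZ[q]$, which is either zero or positive for every $q>1$. For fixed $\mu_\bullet$, it is zero for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
The group $G(F)$ is the disjoint union of the sets $IwI$ for $w \in X_*(T) \rtimes W$. Let $T_w$ be their characteristic functions, convolved with ${\rm vol}(I) = 1$. The Iwahori--Matsumoto relations (\cite{IM}; \cite{HKP}, section 7) say that $T_wT_{w'} = T_{ww'}$ when lengths add, and that $T_wT_s = (q-1)T_w + qT_{ws}$ when $s$ is a simple affine reflection with $ws<w$. Hence the structure constants of the $T_w$ are fixed polynomials in $q-1$ with nonnegative integer coefficients, and each product has finitely many terms. Now $f_\mu$ is the sum of the $T_w$ over $w \in W t_\mu W$. Allowing for the change of measure, we find
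$$
[K:I]^{r-1} \, c^\lambda_{\mu_\bullet}(q) \in \ZZ_{\geq 0}[q-1].
$$
Divide this polynomial, with remainder, by the monic polynomial $[K:I]^{r-1}$. The remainder over $[K:I]^{r-1}$ is an integer for each $q$ by (\ref{count}), and it tends to $0$. So the remainder is zero, and the lemma follows.
\end{proof}

\section{An average over ${\rm SL}_2$}

For $f \in R$, let $\|f\|$ be the sum of the absolute values of its coefficients. Define a linear map $J : R \to R$ by
$$
J(x^\nu) = \frac{1}{|W|} \sum_{w \in W} (-1)^{\ell(w)} x^{w(\nu + \rho^\vee) - \rho^\vee},
$$
and put $\Delta = J(1) \neq 0$. Clearly $\|Jf\| \leq \|f\|$, and $Jf = \Delta f$ when $f$ is $W$-invariant. Weyl's character formula says that $J(x^\mu) = \Delta \chi_\mu$ for $\mu$ dominant.

Fix a simple root $\alpha$ with reflection $s$. Since $s\rho^\vee = \rho^\vee - \alpha^\vee$, we have
\begin{equation} \label{sign}
J(x^{s\nu - \alpha^\vee}) = -J(x^\nu).
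\end{equation}
Let $\Gamma = {\rm SL}_2(\cO)$ act on $G(F)$ and $\cQ$ through the homomorphism $\varphi: {\rm SL}_2 \to G$ attached to $\alpha$. Let $\Gamma_0 \subset \Gamma$ be the subgroup, of index $q+1$, of matrices which are upper triangular modulo $t$. For $y \in \cQ$, let $E(y)$ and $E_0(y)$ be the mean values of $e(\gamma y)$ over $\gamma \in \Gamma$ and over $\gamma \in \Gamma_0$, respectively.

\begin{lemma} \label{rank_one}
The element $E(y)$ is $s$-invariant, and $\|J E_0(y)\| \leq \|E(y)\|$.
\end{lemma}

\begin{proof}
Let $NM$ be the standard parabolic subgroup whose Levi factor $M$ has roots $\pm\alpha$. We have $M(\cO) = \varphi(\Gamma)T(\cO)$. So the Iwasawa decomposition of $G$ and the Cartan decomposition of $M$ give $y = n \gamma_1 t_\nu K$, with $n \in N(F)$, $\gamma_1 \in \Gamma$ and $m := \langle \alpha, \nu \rangle \geq 0$. As $\Gamma$ normalizes $N(F) \subset U(F)$, we have $e(\gamma y) = e(\gamma\gamma_1 t_\nu)$. Thus $E(y)$ and $E_0(y)$ are the means of $e(\gamma t_\nu)$ over $\Gamma$ and over the coset $\Gamma_0\gamma_1$.

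Put $\xi = e(t_\nu)$ and $z = x^{-\alpha^\vee}$. We claim that
$$
e(\gamma t_\nu) = \xi \, (qz)^{\min(m, \, \val(d))} \qquad \mbox{for } \gamma = \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \Gamma.
$$
If $\val(d) \leq m$, this follows from the factorization
$$
\gamma = \begin{pmatrix} 1 & b/d \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} d^{-1} & 0 \\ 0 & d \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ c/d & 1 \end{pmatrix},
$$
whose last factor fixes $t_\nu K$. If $\val(d) > m$, then $c$ is a unit. Multiplying $\gamma$ on the right by $\left(\begin{smallmatrix} 1 & t^m \\ 0 & 1 \end{smallmatrix}\right)$, which fixes $t_\nu K$, reduces us to the case $\val(d) = m$.

The cosets $\Gamma_0\gamma$ are indexed by the reduction of $(c:d)$ in ${\mathbb P}^1(\FF_q)$. On $q$ of them $d$ is a unit, and the mean is $\xi$. On the remaining one $d$ is uniformly distributed in $t\cO$, so that $\val(d) \geq j$ with probability $q^{1-j}$ for $j \geq 1$. The mean there is
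$$
\xi' = \xi z^m + (q-1) \sum_{j=1}^m \xi z^j .
$$
Consequently
$$
(q+1) E(y) = q\xi + \xi' = \xi + \xi z^m + (q-1) \sum_{j=0}^m \xi z^j .
$$
This is $s$-invariant, since $s(\xi z^j) = \xi z^{m-j}$, and it shows that $\|E(y)\| \geq \|\xi\|$. By (\ref{sign}) we have $J(\xi z^{m+1-j}) = -J(\xi z^j)$, so $J\xi' = J(\xi z^m)$. As $E_0(y)$ is either $\xi$ or $\xi'$, we conclude that $\|JE_0(y)\| \leq \|\xi\|$.
\end{proof}

\section{Proof of Proposition \ref{limit}}

Let $dk$ be the Haar measure on $K$ of total mass $q^{\langle \rho, \mu \rangle}$, and put
$$
\Phi = \int_K e(k y_\mu) \, dk = \sum_{w \in W} \Phi_w, \qquad \Phi_w = \int_{K_w} e(k y_\mu) \, dk .
$$
Then $\Phi = q^{\langle \rho, \mu \rangle} S(f_\mu)/\#\cQ_\mu$, so by Lemma \ref{big_cell} it suffices to show that $\Phi \to \chi_\mu$. The same lemma gives
$$
\Phi_{w_0} = v_q \, x^\mu .
$$
For each simple root, the invariance of $dk$ gives $\Phi = \int_K E(k y_\mu) \, dk$. Hence $\Phi$ is $W$-invariant, by Lemma \ref{rank_one}.

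\medskip

Let $w \neq w_0$, and choose the simple root $\alpha$ so that $sw > w$. Then $\Gamma_0$ preserves $K_w$, while any other element of $\Gamma$ maps to $K_s$ and so carries $K_w$ into $K_{sw}$. Therefore $\Phi_w = \int_{K_w} E_0(k y_\mu)\,dk$, and the $q+1$ translates $\gamma K_w$, for $\gamma \in \Gamma/\Gamma_0$, are disjoint. The function $E$ is $\Gamma$-invariant, so Lemma \ref{rank_one} yields
$$
\|J\Phi_w\| \leq \int_{K_w} \|E(k y_\mu)\| \, dk \leq \frac{1}{q+1} \int_K \|E(k y_\mu)\| \, dk = \frac{\|\Phi\|}{q+1}.
$$
The last equality holds because the values of $E$ have nonnegative coefficients.

\medskip

Now $J\Phi = \Delta\Phi$ and $J\Phi_{w_0} = v_q \Delta \chi_\mu$. Summing over $w \neq w_0$, we get
$$
\|\Delta \cdot (\Phi - v_q \chi_\mu)\| \leq \frac{|W|}{q+1} \, \|\Phi\| .
$$
By Lemma \ref{Satake}, $\Phi - v_q\chi_\mu$ stays in a fixed finite-dimensional subspace of $R$. Multiplication by $\Delta$ is injective on it, since $R$ is a domain. So there is a constant $C$, independent of $q$, such that
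$$
\|\Phi - v_q\chi_\mu\| \leq C \, \|\Phi\| / q .
$$
For $q \geq 2C$ this forces $\|\Phi\| \leq 2\|\chi_\mu\|$. The right side therefore tends to $0$, and $\Phi \to \chi_\mu$. \qed

\section{End of proof of Theorem \ref{Rep_to_Hecke}}

Put $P_\lambda = q^{-\langle \rho, \lambda \rangle} S(f_\lambda)$. Applying $S$ and taking characters, we have
\begin{align*}
P_{\mu_1} \cdots P_{\mu_r} &= \sum_\lambda q^{-\langle \rho, |\mu_\bullet| - \lambda \rangle} c^\lambda_{\mu_\bullet}(q) \, P_\lambda, \\
\chi_{\mu_1} \cdots \chi_{\mu_r} &= \sum_\lambda \dim(V^\lambda_{\mu_\bullet}) \, \chi_\lambda .
\end{align*}
By Lemmas \ref{polynomial} and \ref{Satake}, both sums may be taken over one finite set independent of $q$, and all terms lie in a fixed finite-dimensional space. By Proposition \ref{limit}, the first product tends to the second, and the vectors $P_\lambda$ tend to the linearly independent vectors $\chi_\lambda$. By Cramer's rule the coefficients converge as well:
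\begin{equation} \label{top}
\lim_{q \to \infty} q^{-\langle \rho, |\mu_\bullet| - \lambda \rangle} c^\lambda_{\mu_\bullet}(q) = \dim(V^\lambda_{\mu_\bullet}).
\end{equation}
Since $c^\lambda_{\mu_\bullet}$ is a polynomial, this is the formula in the theorem. If $V^\lambda_{\mu_\bullet} \neq 0$, the polynomial is nonzero, and by Lemma \ref{polynomial} it is positive for every $q$. \qed

\section{Proofs of Proposition \ref{lower_bound} and Theorem \ref{Hecke_to_Rep}}

Let $G = {\rm GL}_n$ with $B$ upper triangular, and identify $gK \in \cQ$ with the lattice $g\cO^n$. Adding the same central coweight to $\lambda$ and to one $\mu_i$ does not affect Proposition \ref{lower_bound}, so we may assume that each $\mu_i$ is a nonzero partition. List the column lengths of $\mu_1$ in decreasing order, then those of $\mu_2$, and so on. Call the resulting list $d_1, \dots, d_m$, where $\mu_i$ contributes the terms with $m_{i-1} < j \leq m_i$. With $\omega_j = (1^{d_j}, 0^{n-d_j})$, we have $\sum_j \omega_j = |\mu_\bullet|$.

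\medskip

A {\em chain} is a sequence of lattices $\cO^n = L_0, L_1, \dots, L_m$ with $tL_{j-1} \subset L_j \subset L_{j-1}$ and $\dim(L_{j-1}/L_j) = d_j$. Call it {\em good} if, for each pair $(a,b) = (m_{i-1}, m_i)$,
\begin{equation} \label{good}
L_j = t^{j-a} L_a + L_b \qquad (a \leq j \leq b).
\end{equation}
By elementary divisors, lattices $L \supset L'$ have $\inv(L,L') = \mu_i$ exactly when the successive quotients of the filtration $(t^h L + L')_{h \geq 0}$ have as dimensions the column lengths of $\mu_i$, followed by zeros. So each sequence counted in (\ref{count}) refines to exactly one good chain, and every good chain arises from such a sequence. Hence
\begin{equation} \label{good_count}
\#\{\mbox{good chains with $L_m \in \cQ_\lambda$}\} = c^\lambda_{\mu_\bullet}(q) \cdot \#\cQ_\lambda .
\end{equation}

Next we put coordinates on chains. For $\epsilon \in \{0,1\}^n$, let $A_\epsilon$ be the space of $n \times n$ matrices over $\FF_q$ supported on the positions $(h,l)$ with $h<l$, $\epsilon_h = 1$ and $\epsilon_l = 0$. For $X \in A_\epsilon$ we have $X^2 = 0$ and $(1+X)t_\epsilon = t_\epsilon + X$. By reduced column echelon form, each lattice between $t\cO^n$ and $\cO^n$ is $(1+X)t_\epsilon \cO^n$ for a unique $\epsilon$ and $X \in A_\epsilon$. Thus chains correspond bijectively to sequences of pairs $\epsilon_j \in W\omega_j$, $X_j \in A_{\epsilon_j}$, through
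$$
L_j = g_1 \cdots g_j \, \cO^n, \qquad g_j = (1+X_j) t_{\epsilon_j}.
$$
Put $\lambda_0 = 0$ and $\lambda_j = \epsilon_1 + \cdots + \epsilon_j$, and call $\lambda_\bullet$ the {\em path} of the chain. Then
\begin{equation} \label{path}
L_j = u_1 \cdots u_j \, t_{\lambda_j} \cO^n, \qquad u_j = t_{\lambda_{j-1}} (1+X_j) \, t_{\lambda_{j-1}}^{-1} \in U(F).
\end{equation}
For $\epsilon \in W\omega_j$ we have
$$
\dim A_\epsilon = \frac12 \sum_{h<l} \big( |\epsilon_h - \epsilon_l| + \epsilon_h - \epsilon_l \big) = \langle \rho, \omega_j + \epsilon \rangle .
$$
So the chains with a given path form an affine space over $\FF_q$ of dimension $\langle \rho, |\mu_\bullet| + \lambda_m \rangle$.

\medskip

\noindent {\em Proof of Proposition \ref{lower_bound}}: Choose $q$ with $m(1-v_q) < 1$. By Lemma \ref{polynomial} and (\ref{good_count}), there is a good chain with $L_m \in \cQ_\lambda$. Let $\lambda_j$ be the dominant coweight with $L_j \in \cQ_{\lambda_j}$. By Lemma \ref{big_cell}, the set of $k \in K$ with $kL_j \notin \cQ^\circ_{\lambda_j}$ has volume at most $1 - v_q$. After moving the chain by a suitable $k$, we may therefore assume that $L_j \in \cQ^\circ_{\lambda_j}$ for $j = 1, \dots, m$. By (\ref{path}) and the Iwasawa decomposition, its path is then $\lambda_\bullet$.

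Consider all chains with this path. Since the $\lambda_j$ are dominant, the $u_j$ in (\ref{path}) lie in $U(\cO)$, so each such chain ends in $\cQ_\lambda$. After applying $(g_1 \cdots g_j)^{-1}$, condition (\ref{good}) says that the columns of the two matrices
$$
(t g_j^{-1}) \cdots (t g_{a+1}^{-1}) \qquad \mbox{and} \qquad g_{j+1} \cdots g_b
$$
together span $\cO^n$. As $t g_j^{-1} = t \, t_{\epsilon_j}^{-1}(1 - X_j)$, their entries are polynomials over $\FF_p$ in $t$ and the entries of $X_1, \dots, X_m$. By Nakayama's lemma, the condition is that an $n \times 2n$ matrix has rank $n$ at $t=0$. For each of these conditions choose an $n \times n$ minor, taken at $t=0$, which is nonzero on our good chain. The product of these minors is a nonzero polynomial $D$ over $\FF_p$.

Now let $q$ be any power of $p$. Every chain with path $\lambda_\bullet$ and $D \neq 0$ is good and ends in $\cQ_\lambda$. A nonzero polynomial of degree $\delta$ vanishes on at most a fraction $\delta/q$ of an affine space over $\FF_q$. So (\ref{good_count}) gives
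$$
c^\lambda_{\mu_\bullet}(q) \cdot \#\cQ_\lambda \geq \Big(1 - \frac{\deg D}{q}\Big) \, q^{\langle \rho, |\mu_\bullet| + \lambda \rangle}.
$$
Since $\#\cQ_\lambda \sim q^{\langle 2\rho, \lambda \rangle}$ by Lemma \ref{big_cell}, the proposition follows. \qed

\medskip

\noindent {\em Proof of Theorem \ref{Hecke_to_Rep}}: If $c^\lambda_{\mu_\bullet}(q) \neq 0$ for some $q$, then Proposition \ref{lower_bound} and (\ref{top}) give $\dim(V^\lambda_{\mu_\bullet}) \geq 1$. \qed

\begin{thebibliography}{Mac2}

\bibitem[BGR]{BGR} N. Bardy-Panse, S. Gaussent, G. Rousseau, {\em Macdonald's formula for Kac--Moody groups over local fields}, arXiv:1709.05212.

\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan, M. Patnaik, {\em Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. {\bf 204} (2016); arXiv:1403.0602.

\bibitem[Ca]{Ca} W. Casselman, {\em The unramified principal series of $p$-adic groups I. The spherical function}, Compositio Math. {\bf 40} (1980), 387--406.

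\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer, G. Kuperberg, {\em Buildings, spiders, and geometric Satake}, Compositio Math. {\bf 149} (2013); arXiv:1103.3519.

\bibitem[H1]{H1} T. J. Haines, {\em Structure constants for Hecke and representation rings}, Int. Math. Res. Not. (2003); arXiv:math/0304176.

\bibitem[H2]{H2} T. J. Haines, {\em Equidimensionality of convolution morphisms and applications to saturation problems}, Adv. Math. {\bf 207} (2006); arXiv:math/0501504.

\bibitem[HKP]{HKP} T. J. Haines, R. E. Kottwitz, A. Prasad, {\em Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. {\bf 25} (2010); arXiv:math/0309168.

\bibitem[Ion]{Ion} B. Ion, {\em A weight multiplicity formula for Demazure modules}, arXiv:math/0409218.

\bibitem[IM]{IM} N. Iwahori, H. Matsumoto, {\em On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES {\bf 25} (1965), 5--48.

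\bibitem[KLM]{KLM} M. Kapovich, B. Leeb, J. Millson, {\em The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. {\bf 192} (2008), no. 896.

\bibitem[KM]{KM} M. Kapovich, J. Millson, {\em A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. {\bf 2} (2008), 405--480.

\bibitem[Lit]{Lit} P. Littelmann, {\em Paths and root operators in representation theory}, Ann. of Math. {\bf 142} (1995), 499--525.

\bibitem[Luo]{Luo} Y. Luo, {\em A tale of two idempotents: Casselman--Shalika and spherical genericity}, arXiv:2607.28354.

\bibitem[Mac1]{Mac1} I. G. Macdonald, {\em Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Institute, no. 2, Madras, 1971.

\bibitem[Mac2]{Mac2} I. G. Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

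\bibitem[NR]{NR} K. Nelsen, A. Ram, {\em Kostka--Foulkes polynomials and Macdonald spherical functions}, in: Surveys in Combinatorics 2003, Cambridge Univ. Press, 325--370.

\bibitem[NP]{NP} B. C. Ng\^o, P. Polo, {\em R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. {\bf 10} (2001), 515--547.

\bibitem[Sch]{Sch} C. Schwer, {\em Galleries, Hall--Littlewood polynomials and structure constants of the spherical Hecke algebra}, arXiv:math/0506287.

\bibitem[Ti]{Ti} J. Tits, {\em Reductive groups over local fields}, Proc. Sympos. Pure Math. {\bf 33}, part 1 (1979), 29--69.

\end{thebibliography}

\end{document}
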